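\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.0in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ov}{\overline}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Chow}{\operatorname{Chow}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\ChowQ}{/\hspace{-1.2mm}/_{Ch}}
\newcommand{\HilbQ}{/\hspace{-1.2mm}/_{H}}

\begin{document}

\title{On cross-ratio equations and Kapranov's description of $\ov{M}_{0,n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that, over any algebraically closed field, $\ov{M}_{0,n}$ is isomorphic to the Hilbert and Chow quotients of $(\PP^1)^n$ by $\PGL_2$. This is a theorem of Kapranov over $\mathbb{C}$ and of Giansiracusa and Gillam in general. We define the family of orbit closures over all of $\ov{M}_{0,n}$ at once by cross-ratio equations. Two elementary bounds on a Hilbert function show that it is flat with the expected reduced fibers. Both isomorphisms then follow because one point from each orbit determines the curve scheme-theoretically.
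\end{abstract}

\maketitle

\section{Introduction}

Kapranov \cite{K1} identified $\ov{M}_{0,n}$ with the Hilbert and Chow quotients of $(\PP^1)^n$ by $\PGL_2$ over $\mathbb{C}$. Giansiracusa and Gillam \cite{GG} extended this to every characteristic by constructing the family of orbit closures explicitly. The purpose of this paper is to give a simpler proof of their theorem. Rather than extending the family from $M_{0,n}$ to the boundary, we write down its equations and treat all stable curves in the same way. We work over an algebraically closed field $k$ of any characteristic, with $n\ge 3$.

\subsection{Flat family}\label{intsec:flat}

Let $C=(C,p_1,\dots,p_n)$ be a stable pointed curve of genus zero. Each irreducible component $D$ of $C$ comes with a retraction $\pi_D:C\to D$ contracting the other components. After identifying $D$ with $\PP^1$ we obtain the \emph{component configuration}
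\[x^D:=(\pi_D(p_1),\dots,\pi_D(p_n))\in(\PP^1)^n,\]
whose orbit does not depend on the identification. Following \cite{GG}, put
\[\cZ(C):=\bigcup_D\ov{\PGL_2\cdot x^D}\subseteq(\PP^1)^n,\]
with the reduced structure.

\begin{thm}\label{thm:flat}
There is a closed subscheme $Z\subseteq\ov{M}_{0,n}\times(\PP^1)^n$, flat over $\ov{M}_{0,n}$, whose scheme-theoretic fiber over each curve $C$ is $\cZ(C)$.
\end{thm}

The scheme $Z$ has one equation for every four markings, which says that the corresponding four coordinates have the same cross-ratio as these markings. The shape of the equations bounds the Hilbert function of a fiber from above. The fact that $\cZ(C)$ surjects onto every product of three factors bounds it from below. The two bounds are equal, and this proves the theorem.

\subsection{Hilbert quotient}

When $C$ is smooth, $\cZ(C)$ is the orbit closure of a configuration of $n$ distinct points. The Hilbert quotient $(\PP^1)^n\HilbQ\PGL_2$ is the closure, with its reduced structure, of the locus of these orbit closures in $\Hilb((\PP^1)^n)$.

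\begin{thm}\label{thm:hilb}
The family $Z$ induces an isomorphism $\ov{M}_{0,n}\to(\PP^1)^n\HilbQ\PGL_2$.
\end{thm}

\subsection{Chow quotient}

The Chow quotient $(\PP^1)^n\ChowQ\PGL_2$ is the reduced closure of the same locus in the Chow variety. As in \cite{GG}, we may take Koll\'ar's seminormal Chow variety \cite{Ko}. The proof applies equally to the classical variety of Chow forms, for any projective embedding of $(\PP^1)^n$.

\begin{thm}\label{thm:chow}
The fundamental cycles of the fibers of $Z$ induce an isomorphism $\ov{M}_{0,n}\to(\PP^1)^n\ChowQ\PGL_2$.
\end{thm}

Both isomorphisms come from Proposition~\ref{prop:points}, which recovers $C$ from one point on each of the orbits $\PGL_2\cdot x^D$. For the Hilbert quotient any such points will do. For the Chow quotient we take them in a general linear section, where the Chow form detects them.

\subsection{Background}

The three theorems above are not new; our contribution is the proof. Kapranov's argument passes through the Gelfand--MacPherson correspondence and a space of Veronese curves \cite{K1,K2}. The closest work, and the simplest earlier proof known to us, is \cite{GG}. From it we take the subschemes $\cZ(C)$, the cross-ratio forms, and the idea of testing an embedding on four markings at a time. Flatness is proved there by describing the boundary of an orbit closure, computing Hilbert polynomials by degeneration and gluing, and applying a valuative extension criterion together with a lemma on limits from \cite{Gi}. The isomorphisms then use the Chow classes of orbit closures, a Knudsen--Mumford determinant, and push-forward morphisms between Chow varieties. None of these steps appears here. We quote only the basic properties of $\ov{M}_{0,n}$ and of Hilbert schemes and Chow varieties, and Bertini's theorem.

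Our ingredients have other antecedents. For $n$ distinct points in characteristic zero, Berget and Fink \cite[\S\S4--5]{BF} showed that the cross-ratio forms generate the ideal of the orbit closure, and they computed its Hilbert series. Proving reducedness by comparison with a squarefree monomial ideal is familiar from Brion \cite{Br} and Cartwright--Sturmfels \cite{CS}. The way we combine Lemmas~\ref{lem:upper} and~\ref{lem:lower} is in essence a special case of the Gr\"obner basis criterion of Huang and Larson \cite[Theorem 1.1]{HL}; we prove it by a direct induction like that of the Sauer--Shelah lemma. The cross-ratio embedding of Lemma~\ref{lem:embed} goes back to Gerritzen, Herrlich and van der Put \cite{GHP}, and it is also \cite[Theorem 1.3]{GG}. Finally, it is a known principle that Chow forms retain infinitesimal information at smooth points of a reduced cycle; see \cite{Ca,Ry}. We prove everything we need from this list.

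\subsection*{Outline}
The family $Z$ is defined in \S\ref{sec:notation}. We establish the two bounds in \S\ref{sec:bounds} and deduce Theorem~\ref{thm:flat} in \S\ref{sec:flat}. In \S\ref{sec:recover} we recover a curve from points of its orbits, and \S\ref{sec:iso} applies this to the two quotients.

\section{Notation}\label{sec:notation}

Write $X:=\PP^1$, $G:=\PGL_2$, $M:=\ov{M}_{0,n}$ and $[n]:=\{1,\dots,n\}$. Points are $k$-points unless we say otherwise, and fibers are scheme-theoretic. The letter $I$ always denotes a four-element subset of $[n]$. We use the standard criterion that a proper morphism is a closed embedding if the fiber through each point is that reduced point, that is, if it separates points and tangent vectors.

\subsection{Stable curves}\label{sec:curves}

By \cite{Kn}, $M$ is a smooth, irreducible, proper variety in which $M_{0,n}$ is dense. Forgetting markings and stabilizing defines morphisms $s_I:M\to\ov{M}_{0,I}$ and $\ov{M}_{0,n}\to\ov{M}_{0,n-1}$, and the latter is the universal curve.

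The dual graph of $C\in M$ is a tree. So for every three-element subset $T\subseteq[n]$ there is exactly one component $D$ for which the points $x^D_i$, $i\in T$, are distinct: it is where the paths between the three markings meet. We call it the \emph{center} of $T$. By stability, every component is the center of some $T$. Consequently the orbit closures $\ov{Gx^D}$ are three-dimensional and pairwise distinct.

\subsection{Cross-ratios}

Let $z_i=(u_i:v_i)$ be the coordinates on $X^n$, and put $[ij]:=u_iv_j-u_jv_i$. For $I=\{a<b<c<d\}$ set
\[A_I:=[ac][bd],\qquad B_I:=[ad][bc].\]
These forms are linearly independent, and $\GL_2$ scales both by the same character. They vanish simultaneously exactly when three of $z_a,z_b,z_c,z_d$ coincide. Away from that locus we have the $G$-invariant \emph{cross-ratio} $r_I:=(A_I:B_I)\in\PP^1$. As usual, we use it to identify $\ov{M}_{0,I}$ with $\PP^1$. The reducible curve whose node separates the markings $i,j$ from the other two then corresponds to the constant value of $r_I$ along $z_i=z_j$.

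\begin{lem}\label{lem:cross}
Let $D$ be a component of $C\in M$. If no three of the points $x^D_i$, $i\in I$, coincide, then $r_I(x^D)=s_I(C)$.
\end{lem}

\begin{proof}
If the four points are distinct, then $s_I(C)$ is the line $D$ marked by them. Otherwise $x^D_i=x^D_j$ for some $i\ne j$ in $I$. This point is a node of $C$ separating $p_i,p_j$ from the other two markings in $I$. So $s_I(C)$ is the corresponding reducible curve, which is $r_I(x^D)$.
\end{proof}

\subsection{The family}

Write $s_I=(\lambda_I:\mu_I)$, where $\lambda_I,\mu_I$ are sections of $s_I^*\cO(1)$ with no common zero. We define $Z\subseteq M\times X^n$ to be the zero scheme of the sections
\begin{equation}\label{eq:forms}
f_I:=\mu_IA_I-\lambda_IB_I,
\end{equation}
as $I$ ranges over all four-element subsets. Over a point $C\in M$, the section $f_I$ becomes a nonzero form $f_{I,C}$, defined up to a scalar, which is linear in $z_i$ for each $i\in I$ and does not involve the other coordinates.

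\section{Hilbert function bounds}\label{sec:bounds}

Give $S:=k[u_1,v_1,\dots,u_n,v_n]$ its usual $\NN^n$-grading. For a closed subset $Y\subseteq X^n$, let $\fa_Y$ be the ideal generated by the multihomogeneous forms vanishing on $Y$, and put $h_Y(t):=\dim(S/\fa_Y)_t$. For $r\in\ZZ$ and $t\in\NN^n$ define
\[P_{n,r}(t):=\sum_{J\subseteq[n],\ |J|\le r}\ \prod_{j\in J}t_j.\]

\subsection{Upper bound}

\begin{lem}\label{lem:upper}
For $C\in M$, let $\fa\subseteq S$ be the ideal generated by the $f_{I,C}$. Then $\dim(S/\fa)_t\le P_{n,3}(t)$ for all $t\in\NN^n$.
\end{lem}

\begin{proof}
Choose a point of $X^n$ at which no $f_{I,C}$ vanishes, and change coordinates on each factor so that it becomes $((1:0),\dots,(1:0))$. Then $\prod_{i\in I}u_i$ occurs in $f_{I,C}$, and all other monomials of $f_{I,C}$ have smaller total degree in the $u_i$. So a monomial divisible by four distinct $u_i$ is congruent modulo $\fa$ to a combination of monomials of smaller degree in the $u_i$. It follows that $(S/\fa)_t$ is spanned by the monomials $\prod_iu_i^{e_i}v_i^{t_i-e_i}$ with at most three $e_i$ nonzero. There are $P_{n,3}(t)$ of these.
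\end{proof}

\subsection{Lower bound}

In the next lemma we allow any $n\ge0$.

\begin{lem}\label{lem:lower}
If a closed subset $Y\subseteq X^n$ surjects onto $X^J$ for every $J\subseteq[n]$ with $|J|\le r$, then $h_Y(t)\ge P_{n,r}(t)$ for all $t\in\NN^n$.
\end{lem}

\begin{proof}
We use induction on $n$, the cases $n=0$ and $r<0$ being trivial. Choose $c\in X$ such that no irreducible component of $Y$ lies in $\{z_n=c\}$. Let $Y'\subseteq X^{n-1}$ be the projection of $Y$, and let $Y_c\subseteq X^{n-1}$ be its set-theoretic slice $z_n=c$. Then $Y'$ satisfies the hypothesis for $r$, and $Y_c$ satisfies it for $r-1$.

Write $t=(t',t_n)$, and let $S'$ be the coordinate ring of $X^{n-1}$. For $m\ge1$ consider the maps
\[(S/\fa_Y)_{(t',m-1)}\longrightarrow(S/\fa_Y)_{(t',m)}\longrightarrow(S'/\fa_{Y_c})_{t'}.\]
The first is multiplication by a linear form in $u_n,v_n$ vanishing at $c$, and it is injective by the choice of $c$. The second is evaluation at $z_n=c$, and it is surjective. Their composite is zero, so
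\[h_Y(t',m)\ge h_Y(t',m-1)+h_{Y_c}(t').\]
Since $h_Y(t',0)=h_{Y'}(t')$, we get
\[h_Y(t)\ge h_{Y'}(t')+t_nh_{Y_c}(t')\ge P_{n-1,r}(t')+t_nP_{n-1,r-1}(t')=P_{n,r}(t).\qedhere\]
\end{proof}

\section{Proof of Theorem \ref{thm:flat}}\label{sec:flat}

Fix $C\in M$, and let $\fa$ be the ideal generated by the $f_{I,C}$. Each $f_{I,C}$ vanishes at each $x^D$, because either $A_I$ and $B_I$ both vanish there or Lemma~\ref{lem:cross} applies. The zero locus of $f_{I,C}$ is closed and $G$-invariant, so $\fa\subseteq\fa_{\cZ(C)}$.

If $D$ is the center of a triple $T$, then $Gx^D$ maps onto the set of distinct triples in $X^T$. Hence $\cZ(C)$ surjects onto every $X^T$. Lemmas~\ref{lem:upper} and~\ref{lem:lower} now give
\[P_{n,3}(t)\le h_{\cZ(C)}(t)\le\dim(S/\fa)_t\le P_{n,3}(t)\qquad\text{for all }t\in\NN^n.\]
Therefore $\fa=\fa_{\cZ(C)}$, and the fiber of $Z$ over $C$ is the reduced scheme $\cZ(C)$.

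Over an open set $\Spec A\subseteq M$ trivializing the bundles $s_I^*\cO(1)$, the scheme $Z$ is defined by the graded ring $Q:=(A\otimes S)/(f_I)_I$. We have just seen that the finite $A$-module $Q_t$ has the same fiber dimension at every closed point. As $A$ is reduced and of finite type over $k$, each $Q_t$ is locally free. Thus $Q$ is flat over $A$, and so $Z$ is flat over $M$. \hfill$\Box$

\section{Recovering a curve from its orbits}\label{sec:recover}

\subsection{Separating points and tangents}

\begin{lem}\label{lem:embed}
The morphism $s:=(s_I)_I:M\to\prod_I\PP^1$ is a closed embedding.
\end{lem}

\begin{proof}
We use induction on $n$; for $n=3$ both sides are a point. By the inductive hypothesis applied to the $s_I$ with $n\notin I$, every fiber of $s$ lies in a fiber of $\ov{M}_{0,n}\to\ov{M}_{0,n-1}$. The latter is a stable $(n-1)$-pointed curve $C$, so it suffices to show that $s$ embeds $C$.

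Let $D$ be a component of $C$. It is the center of a triple $T\subseteq[n-1]$; put $I=T\cup\{n\}$. If $p\in C$ is neither a node nor a marking, then Lemma~\ref{lem:cross} says that $s_I(p)$ is the cross-ratio of $\pi_D(p)$ with the three fixed distinct points $x^D_i$, $i\in T$. Such $p$ are dense in the reduced curve $C$, so $s_I|_C$ is $\pi_D$ followed by an isomorphism $D\cong\PP^1$.

It remains to note that the retractions $\pi_D$ together embed $C$. Two distinct points are separated by the retraction onto the first component of a shortest chain of components joining them. Tangent vectors are separated because $T_pC=\bigoplus_{D\ni p}T_pD$, with the $d\pi_D$ as the projections.
\end{proof}

\subsection{One point on each orbit}

\begin{prop}\label{prop:points}
Let $C\in M$, and choose a point $y^D\in Gx^D$ for each component $D$ of $C$. If $F\subseteq M$ is a nonempty closed subscheme with $F\times\{y^D\}\subseteq Z$ for all $D$, then $F$ is the reduced point $C$.
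\end{prop}

\begin{proof}
Given $I$, let $D$ be the center of a triple contained in $I$. Then $r_I(y^D)$ is defined, and it equals $s_I(C)$ by Lemma~\ref{lem:cross}. By \eqref{eq:forms}, the equation $f_I(y^D)=0$ on $M$ therefore defines the fiber of $s_I$ through $C$. This equation holds on $F$ for every $I$, so $F$ lies in the fiber of $s$ through $C$. Now apply Lemma~\ref{lem:embed}.
\end{proof}

\section{Proof of Theorems \ref{thm:hilb} and \ref{thm:chow}}\label{sec:iso}

Since $M$ is integral and $M_{0,n}$ is dense in it, a closed embedding of $M$ identifies $M$ with the reduced closure of the image of $M_{0,n}$. So we need only show that the morphisms from $M$ to the Hilbert scheme and to the Chow variety are closed embeddings.

\subsection{The Hilbert quotient}

By Theorem~\ref{thm:flat}, $Z$ defines a morphism $M\to\Hilb(X^n)$. Let $F$ be its fiber through $C$. The restriction of $Z$ to $F$ is the constant family $F\times\cZ(C)$, which contains every $F\times\{x^D\}$. By Proposition~\ref{prop:points}, $F$ is the reduced point $C$. This proves Theorem~\ref{thm:hilb}. \hfill$\Box$

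\subsection{Chow forms}

Fix the embedding $X^n\subseteq\PP^N$ used to construct the Chow variety. Let $V$ be the space of linear forms on $\PP^N$, and let $d$ be the common degree of the $\cZ(C)$. We use the following standard facts \cite[\S I.3 and Theorem I.6.3]{Ko}.

\begin{enumerate}
\item An effective $3$-cycle of degree $d$ has a \emph{Chow form} $R(\ell_0,\ell_1,\ell_2,\ell_3)$, a polynomial on $V^4$ that is homogeneous of degree $d$ in each argument and defined up to a scalar. It determines the cycle, and it vanishes exactly when the $\ell_i$ have a common zero on the support of the cycle.
\item Taking Chow forms is a morphism from the Chow variety to the projective space $\PP$ of such polynomials. (The classical Chow variety is a subvariety of $\PP$, and Koll\'ar's is its seminormalization.)
\item A flat family of purely three-dimensional closed subschemes of $X^n$ over a smooth variety induces a morphism to the Chow variety, sending a point to the fundamental cycle of its fiber.
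\end{enumerate}

Thus $Z$ gives morphisms $M\to\Chow(X^n)\to\PP$, the first of which sends $C$ to $\sum_D[\ov{Gx^D}]$. It is enough to show that the composite $m\mapsto R_m$ is a closed embedding.

\subsection{The Chow quotient}

Let $F$ be the fiber of $M\to\PP$ through $C$. The form $R_m$ determines the reduced scheme $\cZ(m)$, so by Theorem~\ref{thm:hilb} the only point of $F$ is $C$. Hence $F=\Spec B$ for a local Artinian $k$-algebra $B$. Near $C$, scale $R_m$ so that one of its coefficients is identically $1$. Its coefficients are then regular functions of $m$, and their restrictions to $F$ are the constant coefficients of $R_C$.

Choose general $\ell_1,\ell_2,\ell_3\in V$, with common zero locus $\Lambda\subseteq\PP^N$. By Bertini's theorem, $\Lambda$ meets $\cZ(C)$ transversally in $d$ smooth points $y^1,\dots,y^d$, among which is a point of each orbit $Gx^D$. By Proposition~\ref{prop:points}, it suffices to prove that $F\times\{y^j\}\subseteq Z$ for each $j$. We do this for $y:=y^1$, the numbering being arbitrary.

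Choose $\ell_0\in V$ vanishing at none of the $y^j$, and work in the affine chart $\ell_0=1$. As a polynomial in $\ell\in V$, the form $R_C(\ell,\ell_1,\ell_2,\ell_3)$ has degree $d$ and vanishes exactly on the $d$ hyperplanes $\ell(y^j)=0$. So for some $c\in k^\times$,
\begin{equation}\label{eq:product}
R_C(\ell,\ell_1,\ell_2,\ell_3)=c\prod_{j=1}^d\ell(y^j).
\end{equation}

Let $\Gamma:=Z\cap(M\times\Lambda)$. Since $Z\to M$ is flat and its fiber is smooth at $y$, it is smooth at $(C,y)$. By transversality, $\Gamma\to M$ is \'etale there. In particular $\Gamma$ is reduced near $(C,y)$, and the inclusion $F\to M$ lifts to a map $F\to\Gamma$ through $(C,y)$. The second component of this lift is a $B$-point $\tilde y$ of the chart which reduces to $y$. We claim that $\tilde y$ is the constant point $y$.

Let $\ell\in V$. At each point $(m,z)\in\Gamma$ near $(C,y)$, the four forms $\ell-\ell(z)\ell_0,\ \ell_1,\ \ell_2,\ \ell_3$ vanish at $z\in\cZ(m)$, so
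\[R_m\bigl(\ell-\ell(z)\ell_0,\ \ell_1,\ell_2,\ell_3\bigr)=0.\]
Because $\Gamma$ is reduced there, this is an identity of regular functions. Pulling it back along $F\to\Gamma$ and using \eqref{eq:product} gives
\[\prod_{j=1}^d\bigl(\ell(y^j)-\ell(\tilde y)\bigr)=0\quad\text{in }B.\]
If $\ell(y^j)\ne\ell(y)$ for all $j>1$, then every factor but the first is a unit, and so $\ell(\tilde y)=\ell(y)$. Such forms $\ell$ span $V$, which proves the claim. Hence $F\times\{y\}\subseteq\Gamma\subseteq Z$, and Theorem~\ref{thm:chow} follows. \hfill$\Box$

\end{document}
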